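\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\val}{\mathsf v}
\newcommand{\dist}{\mathsf d}
\newcommand{\cmon}{\mathsf c_{\mathrm{mon}}}
\DeclareMathOperator{\pic}{Pic}

\begin{document}

\title[The monotone catenary degree of orders]{Finiteness of the monotone catenary degree for orders in algebraic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

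\begin{abstract}
In an order of an algebraic number field, any two factorizations of an element are joined by a chain of factorizations with steps of bounded size. We study whether the chain can be chosen so that the lengths are monotone. We prove that all orders of a number field $K$ have this property if and only if $[K:\Q]\le 2$. The property holds for the orders $\Z+f\cO_K$ of every number field, but in degree at least three every order contains orders for which it fails.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

In a noetherian domain $R$, each non-zero non-unit is a product of atoms, usually in several essentially different ways. Two invariants describe how these factorizations are connected (see Section~\ref{sec:pre} for the formal definitions). The catenary degree $\mathsf c(R)$ is the least $N\in\N_0\cup\{\infty\}$ such that any factorization of an element can be transformed into any other by steps which exchange at most $N$ atoms for at most $N$ atoms. Along such a chain the number of atoms, called the length, may rise and fall. The monotone catenary degree $\cmon(R)$ is defined in the same way, with the additional requirement that the lengths form a monotone sequence.

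\smallskip
Every order in an algebraic number field has finite catenary degree \cite[Theorem 3.7.1]{GHK}. The monotone catenary degree, which goes back to Foroutan \cite{Fo}, is more delicate. It is finite for finitely generated monoids \cite{Fo}. By a transfer argument, it is therefore finite for every order $\cO$ such that only one prime of the maximal order lies over each maximal ideal of $\cO$. Explicit results are available for Krull monoids \cite{GY}, for seminormal weakly Krull monoids \cite{GKR}, and for certain locally half-factorial orders \cite{Ph12}.

\smallskip
Once several primes lie over one maximal ideal, the localization has infinitely many non-associated atoms, and this reduction is not available. Foroutan and Geroldinger \cite{FG} proved, for a class of monoids which includes all orders, that there are chains with bounded steps which are monotone apart from the first and the last step; see also \cite{FH}. For one-dimensional local domains, Hassler \cite{Ha} obtained finiteness results when the integral closure has at most two maximal ideals, and he showed that such results can fail beyond this range. Geroldinger and Reinhart \cite{GR} proved finiteness for monoids of ideals under restrictions of a similar kind. To our knowledge, it has remained open whether every order in a number field has finite monotone catenary degree, even for quadratic fields.

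\smallskip
We answer this question for every number field. We write $\cO_K$ for the maximal order of $K$, and $\Z_{(p)}$ for the localization of $\Z$ at a prime $p$.

\begin{theorem}\label{main}
Let $K$ be an algebraic number field.
\begin{enumerate}
\item\label{main1} Let $\cO$ be an order of $K$. Suppose that, for each maximal ideal $\fp$ of $\cO$, either only one prime of $\cO_K$ lies over $\fp$, or
\begin{equation}\label{eq:local}
\cO_\fp=\Z_{(p)}+p^e\Z_{(p)}\cO_K\quad\text{for a prime $p$ and some $e\in\N$}.
\end{equation}
Then $\cmon(\cO)<\infty$. This applies to $\cO=\Z+f\cO_K$ for every $f\in\N$.
\item\label{main2} If $[K:\Q]\ge3$, then every order of $K$ contains an order $\cO$ with $\cmon(\cO)=\infty$.
\end{enumerate}
In particular, all orders of $K$ have finite monotone catenary degree if and only if $[K:\Q]\le2$.
\end{theorem}

Part~\ref{main1} needs no assumption on the Picard group or on the splitting of the primes dividing $f$. Part~\ref{main2} shows that the theorem of Foroutan and Geroldinger becomes false for orders if no exceptional steps are allowed. We do not attempt to classify the individual orders with finite monotone catenary degree in a field of degree at least three.

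\smallskip
Both parts are proved in the $T$-block monoid of the order. For part~\ref{main1}, we write every atom as one of finitely many basic atoms times a surplus of valuations. Factorizations then become words over a finite alphabet, and the monotone relations between words form a finitely generated monoid. However, applying a relation may produce a surplus which no atom of the word can carry. The main step, Proposition~\ref{absorb}, creates such atoms while keeping control of the length. For part~\ref{main2}, we use the Picard group to make the shortest factorizations of an element rigid. They have room for only one atom carrying a surplus, and the surplus sits at one of two primes. Moving it to the other prime changes all atoms at once.

\smallskip
Section~\ref{sec:pre} fixes the notation and the transfer to $T$-block monoids. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:cons} contains some consequences.

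\section{Preliminaries}\label{sec:pre}

Our general reference is \cite{GHK}. Monoids are commutative and cancellative. We write $\mathsf q(H)$ for the quotient group of a monoid $H$, and $\cF(P)$ for the free abelian monoid with basis $P$. The \emph{distance} $\dist(x,y)$ of $x,y\in\cF(P)$ is the larger of the numbers of letters in $x/\gcd(x,y)$ and in $y/\gcd(x,y)$. It is a metric.

Let $H$ be a reduced atomic monoid with set of atoms $\mathcal A(H)$, and put $\mathsf Z(H)=\cF(\mathcal A(H))$. The elements of $\mathsf Z(H)$ with product $a$ are the \emph{factorizations} of $a\in H$. The \emph{length} $|z|$ of a factorization is its number of letters.

\begin{definition}
A sequence $z_0,\ldots,z_r$ of factorizations of $a\in H$ is a \emph{monotone $N$-chain} if $\dist(z_{i-1},z_i)\le N$ and $|z_{i-1}|\le|z_i|$ for all $i$. We denote by $\cmon(a)$ the least $N\in\N_0\cup\{\infty\}$ such that, for all factorizations $z,z'$ of $a$ with $|z|\le|z'|$, there is a monotone $N$-chain from $z$ to $z'$. The \emph{monotone catenary degree} of $H$ is $\cmon(H)=\sup_{a\in H}\cmon(a)$. For a domain, these notions refer to its monoid of non-zero elements modulo units.
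\end{definition}

\begin{definition}
Let $G$ be a finite abelian group, $T$ a reduced atomic monoid, and $\iota\colon T\to G$ a homomorphism, which we extend to $\mathsf q(T)$. For a sequence $S\in\cF(G)$, let $\sigma(S)\in G$ be the sum of its terms. The \emph{$T$-block monoid} is
\[
\cB(G,T,\iota)=\{St\in\cF(G)\times T\mid\sigma(S)+\iota(t)=0\}.
\]
\end{definition}

If one element of $\cB(G,T,\iota)$ divides another in $\cF(G)\times T$, then it does so in $\cB(G,T,\iota)$. Every sequence of $|G|$ elements of $G$ has a non-empty subsequence with sum zero. Hence an atom of $\cB(G,T,\iota)$ is a product of at most $|G|$ atoms of $\cF(G)\times T$.

\subsection*{Notions for orders}
Let $\cO$ be an order of $K$ with conductor $\mathfrak f$. For a maximal ideal $\fp$ of $\cO$, put $D_\fp=(\cO_\fp\setminus\{0\})/\cO_\fp^\times$. Localization identifies the monoid $\mathcal I^*(\cO)$ of invertible ideals with $\coprod_\fp D_\fp$. We set
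\[
G=\pic(\cO),\qquad T=\prod_{\fp\supset\mathfrak f}D_\fp,\qquad \cB=\cB(G,T,\iota),
\]
where $\iota(t)$ is the class of the invertible ideal $t$. We call $\cB$ the $T$-block monoid of $\cO$. We shall also use the exact sequence
\begin{equation}\label{eq:pic}
\cO_K^\times\longrightarrow(\cO_K/\mathfrak f)^\times/(\cO/\mathfrak f)^\times\longrightarrow\pic(\cO);
\end{equation}
see \cite[Chapter I, \S12]{Ne}.

\begin{lemma}\label{transfer}
For every order $\cO$, we have $\cmon(\cB)\le\cmon(\cO)\le\max\{\cmon(\cB),2\}$.
\end{lemma}

\begin{proof}
Every class of $\pic(\cO)$ contains an invertible prime ideal \cite[Corollary 2.11.16]{GHK}. Replacing these primes by their classes gives a transfer homomorphism onto $\cB$ whose catenary degree in the fibers is at most $2$ \cite[Proposition 3.4.8 and Theorem 3.7.1]{GHK}. Now apply \cite[Lemma 3.2.6]{GHK}. The inequalities are recorded for $T$-block monoids in \cite[Section 3]{Ph12}.
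\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The first two subsections prove the finiteness statement. The next two construct the orders in part~\ref{main2} and can be read independently.

\subsection*{Factorizations as words over a finite alphabet}
Let $\cO$ be as in part~\ref{main1} of Theorem~\ref{main}. Call a maximal ideal $\fp$ of $\cO$ \emph{split} if the set $C_\fp$ of primes of $\cO_K$ over $\fp$ has at least two elements. Split ideals contain the conductor, so the union $C$ of the sets $C_\fp$ over all split $\fp$ is finite.

Fix a split $\fp$, let $p$ and $e$ be as in \eqref{eq:local}, and put $V=\Z_{(p)}\cO_K$. Then $C_\fp$ consists of all primes of $\cO_K$ over $p$, and $\fp$ is the only maximal ideal of $\cO$ containing $p$. Thus the element $p\in D_\fp$ corresponds to the ideal $p\cO$, and
\begin{equation}\label{eq:p}
\iota(p)=0.
\end{equation}
For $c\in C_\fp$, let $\val_c$ be the valuation at $c$, normalized by $\val_c(p)=1$. Call $t\in K^\times$ \emph{balanced} if $\val_c(t)$ is the same for all $c\in C_\fp$.

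\begin{lemma}\label{local}
Let $t\in K^\times$, and put $\mu(t)=\min_{c\in C_\fp}\val_c(t)$.
\begin{enumerate}
\item If $\mu(t)\ge e$, then $t\in\cO_\fp$. If $t\in\cO_\fp$ and $\mu(t)<e$, then $t$ is balanced.
\item If $t$ is not balanced and $e\le\mu(t)<e+1$, then $t$ is an atom of $\cO_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\mu(t)\ge e$ means $t\in p^eV$. If $t=a+p^eb$ with $a\in\Z_{(p)}\setminus p^e\Z_{(p)}$ and $b\in V$, then every $\val_c(t)$ equals the $p$-adic valuation of $a$. This proves the first assertion. It also shows that $\mu\ge1$ on the non-units of $\cO_\fp$. If a product of two non-units is not balanced, then one factor is not balanced, so the product has $\mu\ge e+1$. The second assertion follows.
\end{proof}

Choose $h\in\N$ which annihilates $G$ and the finite groups $V^\times/\cO_\fp^\times$ for all split $\fp$. For $c\in C_\fp$, choose an element of the semilocal principal ideal domain $V$ with valuation $1$ at $c$ and $0$ at the other primes. Let $\xi_c\in\mathsf q(D_\fp)$ be the image of its $h$th power. Then
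\begin{equation}\label{eq:xi}
\val_c(\xi_c)=h,\qquad\val_d(\xi_c)=0\ \text{ for }d\ne c,\qquad\iota(\xi_c)=0,\qquad\prod_{c\in C_\fp}\xi_c=p^h.
\end{equation}
For $a\in\mathsf q(\cB)$, we denote its $\fp$-component by $a_\fp$, and put $\val_c(a)=\val_c(a_\fp)$ for $c\in C_\fp$. Fix $M$ such that $M\ge2(e+h)$ for all the exponents $e$ which occur. An atom $u$ of $\cB$ is called \emph{$c$-large} if $\val_c(u)\ge M$. We set
\[
A=\{u\in\mathcal A(\cB)\mid\val_c(u)<M+h\text{ for all }c\in C\}.
\]
The next lemma is an instance of the periodicity of atoms familiar from the theory of C-monoids; compare \cite{FG} and \cite[Section 2.9]{GHK}.

\begin{lemma}\label{periodic}
The set $A$ is finite. The atoms of $\cB$ are exactly the elements
\[
u\prod_{c\in C}\xi_c^{k_c},
\]
where $u\in A$, $k_c\in\N_0$, and $k_c=0$ unless $u$ is $c$-large. This representation is unique.
\end{lemma}

\begin{proof}
If $\fp$ is not split, then the integral closure of $\cO_\fp$ is a discrete valuation ring, and the atoms of $\cO_\fp$ have bounded valuation because the conductor is non-zero. For every $\fp$, only finitely many elements of $D_\fp$ have all their valuations below a given bound. An atom of $\cB$ is a product of at most $|G|$ atoms of $\cF(G)\times T$, so $A$ is finite.

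Let $b\in\cB$ with $\val_c(b)\ge e+h$. By Lemma~\ref{local}, both $b\xi_c$ and $b\xi_c^{-1}$ are non-units of $\cB$. Now let $a\in\cB$ with $\val_c(a)\ge M$. In any decomposition of $a$ or of $a\xi_c$ into two factors, one factor has $\val_c\ge e+h$. Multiplying or dividing that factor by $\xi_c$, we see that $a$ is an atom if and only if $a\xi_c$ is an atom. The description of the atoms follows by repeated application. The exponents $k_c$ are determined by the valuations.
\end{proof}

Let $Y$ be the free abelian monoid whose letters are the elements of $A$ and symbols $X_c$ for $c\in C$. Its elements will be called \emph{words}. Define $\pi\colon Y\to\mathsf q(\cB)$ by $\pi(u)=u$ for $u\in A$ and $\pi(X_c)=\xi_c$. For $y\in Y$, let $|y|$ count only the letters from $A$, and put
\[
S(y)=\{c\in C\mid X_c\text{ occurs in }y\},\qquad
L(y)=\{c\in C\mid\text{a $c$-large atom occurs in }y\}.
\]
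We call $y$ \emph{admissible} if $S(y)\subset L(y)$. Replacing $\xi_c$ by $X_c$ in Lemma~\ref{periodic} defines a homomorphism $\varphi\colon\mathsf Z(\cB)\to Y$. It preserves lengths and products, and its image is the set of admissible words.

\begin{lemma}\label{lift}
Suppose that there is $N\in\N$ with the following property. For all admissible $x,x'$ with $\pi(x)=\pi(x')$ and $|x|\le|x'|$, there are admissible words $x=x_0,\ldots,x_r=x'$ such that
\[
\pi(x_i)=\pi(x),\qquad|x_{i-1}|\le|x_i|,\qquad\dist(x_{i-1},x_i)\le N\quad\text{for all }i.
\]
Then $\cmon(\cB)\le\max\{2,N+2|C|\}$.
\end{lemma}

\begin{proof}
For every admissible $x$, choose a factorization $z(x)\in\varphi^{-1}(x)$ in which, for each $c\in S(x)$, all factors $\xi_c$ are attached to a single $c$-large atom. It differs in at most $|C|$ atoms from the word obtained by deleting all $X_c$ from $x$. Hence $\dist(z(x),z(x'))\le\dist(x,x')+2|C|$.

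Two factorizations with the same image under $\varphi$ differ only in the distribution of the factors $\xi_c$ among the $c$-large atoms. Moving these factors one at a time gives a $2$-chain of constant length. Given factorizations $z,z'$ of an element with $|z|\le|z'|$, we apply the hypothesis to $\varphi(z)$ and $\varphi(z')$, lift the chain, and add such $2$-chains at both ends.
\end{proof}

\subsection*{Monotone relations}
We consider the monoid
\[
\mathcal M=\{(y,y')\in Y\times Y\mid\pi(y)=\pi(y'),\ |y|\le|y'|\}.
\]
Monoids of monotone relations were used to study the monotone catenary degree in \cite{BGG,Ph12,Ph15}. We form this monoid over $Y$, rather than over $\mathsf Z(\cB)$, because it is then finitely generated. Indeed, the map $(y,y')\mapsto(y,y',|y'|-|y|)$ identifies $\mathcal M$ with the intersection of the finitely generated free monoid $Y\times Y\times\N_0$ and a subgroup of its quotient group. Such an intersection is generated by its minimal non-trivial elements, and these are finite in number by Dickson's lemma.

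The price is that a relation in $\mathcal M$ need not preserve admissibility. The following proposition repairs this.

\begin{proposition}\label{absorb}
For every $(y,y')\in\mathcal M$, there are $k\in\N$ and $w\in Y$ such that
\[
\pi(w)=\pi(yy')^k,\qquad|w|=k|yy'|,\qquad S(w)\cup S(y')\subset L(w)\cup S(y).
\]
\end{proposition}

\begin{proof}
Put $x=yy'$. Call $w\in Y$ a \emph{modified power} of $x$ if $\pi(w)=\pi(x)^k$ and $|w|=k|x|$ for some $k\in\N$. Products and modified powers of such words are again modified powers of $x$.

If $S(y')\subset S(y)$, take $w=x$. Otherwise it suffices to find, for each split $\fp$ such that $C_\fp$ meets $S(y')\setminus S(y)$, a modified power $w_\fp$ of $x$ with
\begin{equation}\label{eq:goal}
S(x)\cap C_\fp\subset L(w_\fp)\qquad\text{and}\qquad S(w_\fp)\subset S(x)\cup L(w_\fp).
\end{equation}
The product $w$ of these words then has the required properties. Fix such a $\fp$ and an element $c_0\in C_\fp\cap(S(y')\setminus S(y))$, and put $J=S(x)\cap C_\fp$.

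We first describe an exchange of atoms. Let $u\in A$ with $u_\fp\ne1$, and suppose that
\[
t=u_\fp\,p^{-j}\prod_{c\in C_\fp}\xi_c^{n_c}\qquad(j\in\Z,\ n_c\in\N_0)
\]
is an atom of $D_\fp$. Let $u'$ be obtained from $u$ by replacing $u_\fp$ with $t$. By \eqref{eq:p} and \eqref{eq:xi}, we have $u'\in\cB$. Moreover, $u'$ is an atom. Otherwise it has a non-trivial factor with trivial $\fp$-component, and this factor is a proper divisor of $u$. By \eqref{eq:xi}, the element
\begin{equation}\label{eq:move}
m=\varphi(u')^h\,u^{-h}\prod_{c\in C_\fp}X_c^{\,j-hn_c}\in\mathsf q(Y)
\end{equation}
satisfies $\pi(m)=1$ and $|m|=0$. Note also that $S(\varphi(u'))\subset C_\fp\cap L(\varphi(u'))$.

\smallskip
\noindent\textbf{Case 1.} $J=C_\fp$.

We have $\val_{c_0}(\pi(y))=\val_{c_0}(\pi(y'))>0$, and $X_{c_0}$ does not occur in $y$. So $x$ contains an atom $u$ with $u_\fp\ne1$. Given $d\in C_\fp$, choose $j\in\Z$ with $e\le\val_d(u)-j<e+1$, put $n_d=0$, and take $n_c$ sufficiently large for $c\ne d$. Then $t$ is an atom by Lemma~\ref{local}, and $u'$ is $c$-large for all $c\in C_\fp\setminus\{d\}$.

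Do this for two different $d$, and let $m_1,m_2$ be the resulting elements \eqref{eq:move}. The atom $u$ and all $X_c$ with $c\in C_\fp$ occur in $x$. Hence, for large $k$, the element $w_\fp=x^km_1m_2$ is a word divisible by both words $\varphi(u')$. It is a modified power of $x$ with
\begin{equation}\label{eq:case1}
C_\fp\subset L(w_\fp)\qquad\text{and}\qquad S(w_\fp)\subset S(x)\cup C_\fp,
\end{equation}
which implies \eqref{eq:goal}. This construction applies to any word which contains all $X_c$ with $c\in C_\fp$ and an atom with non-trivial $\fp$-component.

\smallskip
\noindent\textbf{Case 2.} $J\ne C_\fp$.

Let $d_0\in C_\fp\setminus J$. If all atoms in $x$ had balanced $\fp$-components, then $\val_{c_0}-\val_{d_0}$ would vanish at $\pi(y)$ and be positive at $\pi(y')$. Thus $x$ contains an atom $u$ such that $u_\fp$ is not balanced. By Lemma~\ref{local},
\[
j=\Big\lfloor\min_{d\in C_\fp\setminus J}\val_d(u)\Big\rfloor-e\ \ge\ 0.
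\]
Put $n_d=0$ for $d\in C_\fp\setminus J$, and take $n_c$ sufficiently large for $c\in J$. Again $t$ is an atom, and $u'$ is $c$-large for all $c\in J$. Since $j\ge0$, negative exponents in \eqref{eq:move} occur only at letters of $x$. So, for large $k$, the element $x_1=x^km$ is a modified power of $x$ which is divisible by $x\varphi(u')$.

If $j=0$, then $S(x_1)\subset S(x)\cup S(\varphi(u'))$, and $w_\fp=x_1$ satisfies \eqref{eq:goal}. If $j>0$, then $S(x_1)=S(x)\cup C_\fp$, and $x_1$ contains $u$. The construction of Case~1, applied to $x_1$, gives a modified power of $x$ satisfying \eqref{eq:case1}.
\end{proof}

\begin{proposition}\label{finite}
If $\cO$ is as in part~\ref{main1} of Theorem~\ref{main}, then $\cmon(\cB)<\infty$.
\end{proposition}

\begin{proof}
Fix generators $(y_1,y_1'),\ldots,(y_r,y_r')$ of $\mathcal M$, and choose $k_i$ and $w_i$ for them by Proposition~\ref{absorb}. We verify the hypothesis of Lemma~\ref{lift}. The size of each step below is bounded in terms of these fixed data.

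Let $(x,x')\in\mathcal M$, with both words admissible, and write
\[
(x,x')=\prod_{i=1}^r(y_i,y_i')^{\nu_i}\qquad(\nu_i\in\N_0).
\]
Call $i$ \emph{frequent} if $\nu_i>2k_i$.

Suppose that $S(y_i')\not\subset L(x)$ for some frequent $i$. Put $x_1=xy_i^{-2k_i}w_i$. Then $\pi(x_1)=\pi(x)$ and
\[
|x|\le|x_1|=|x|+k_i(|y_i'|-|y_i|)\le|x'|.
\]
A copy of $y_i$ remains, so every letter of $x$ occurs in $x_1$, and $L(x_1)=L(x)\cup L(w_i)$. Since $S(y_i)\subset S(x)\subset L(x)$, Proposition~\ref{absorb} gives $S(w_i)\cup S(y_i')\subset L(x_1)$. Hence $x_1$ is admissible, and $L(x_1)$ is strictly larger than $L(x)$. We take the step from $x$ to $x_1$ and start again with $(x_1,x')$.

After at most $|C|$ such steps, we have $S(y_i')\subset L(x)$ for every frequent $i$. Now, for each frequent $i$, replace $\nu_i-1$ copies of $y_i$ by $y_i'$, one copy at a time. The length does not decrease. Every word $x''$ obtained in this way still contains all letters of $x$, and so $S(x'')\subset L(x)\subset L(x'')$. Finally, at most $2k_i$ copies of each $y_i$ remain to be replaced. We replace all of them in one step and arrive at $x'$.
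\end{proof}

\subsection*{Orders with three primes over a maximal ideal}
The notation introduced in the last two subsections will no longer be used. Let $n=[K:\Q]\ge3$, and let $\cO_1$ be an order of $K$. Choose a prime $p>n$ which splits completely in $K$ and does not divide the index $(\cO_K:\cO_1)$. Let $\tau_1,\tau_2,\tau_3$ be three distinct embeddings of $K$ into the field $\Q_p$ of $p$-adic numbers. Put
\[
R=\{(t_1,t_2,t_3)\in\Z_p^3\mid t_1\equiv t_2\equiv t_3\bmod p^2,\ \ t_2+t_3\equiv2t_1\bmod p^4\}.
\]
The elements of $R$ are the vectors $(a,a,a)+p^2(0,b,b')$ with $a,b,b'\in\Z_p$ and $b+b'\equiv0\bmod p^2$. Hence $R$ is a local subring of $\Z_p^3$ which contains $p^4\Z_p^3$.

We need auxiliary primes in the conductor, so that the Picard group detects certain characters at $p$. The following lemma is a variant of Chevalley's theorem on congruence subgroups \cite{Ch}.

\begin{lemma}\label{auxiliary}
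Let $U\subset K^\times$ be the group of elements which are units at all primes not over $p$. There is a finite set $\Lambda$ of at least six primes with the following properties.
\begin{enumerate}
\item Every $\ell\in\Lambda$ splits completely in $K$, satisfies $\ell\equiv1\bmod p$, and does not divide $(\cO_K:\cO_1)$.
\item If $\alpha\in U$ lies in $\Z_{(\ell)}+\ell\Z_{(\ell)}\cO_K$ for all $\ell\in\Lambda$, then $\alpha\in\Q^\times K^{\times p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be obtained by adjoining the $p$th roots of unity to the normal closure of $K$. Since $p>n$, the degree $[E:\Q]$ is prime to $p$. Let $\alpha\in U\setminus\Q^\times K^{\times p}$. There is an embedding $\tau\colon K\to E$ such that $\tau(\alpha)/\alpha\notin E^{\times p}$. For otherwise
\[
\mathrm N_{K/\Q}(\alpha)/\alpha^n\in E^{\times p}\cap K=K^{\times p},
\]
and, as $p\nmid n$, this gives $\alpha\in\Q^\times K^{\times p}$.

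By Chebotarev's theorem, there are infinitely many primes $\mathfrak L$ of $E$, unramified and of degree one over $\Q$, modulo which $\tau(\alpha)/\alpha$ is not a $p$th power. Choose one not dividing $p\,(\cO_K:\cO_1)$. The prime $\ell$ below it splits completely in $E$, so it has the first property. No $\alpha'\in\alpha U^p$ lies in $\Z_{(\ell)}+\ell\Z_{(\ell)}\cO_K$, since this would give $\tau(\alpha')/\alpha'\equiv1\bmod\mathfrak L$.

As $U/U^p$ is finite, finitely many such primes suffice for the second property. We add further primes with the first property until $|\Lambda|\ge6$.
\end{proof}

Put $q=\prod_{\ell\in\Lambda}\ell$, and consider the order
\begin{equation}\label{eq:order}
\cO=\{a\in\cO_1\cap(\Z+q\cO_K)\mid(\tau_1(a),\tau_2(a),\tau_3(a))\in R\}.
\end{equation}
Let $G$, $\iota$ and $\cB$ be attached to $\cO$ as in Section~\ref{sec:pre}. By the Chinese remainder theorem,
\[
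\cO\otimes\Z_p=R\times\Z_p^{n-3}\qquad\text{and}\qquad\Z_{(\ell)}\cO=\Z_{(\ell)}+\ell\Z_{(\ell)}\cO_K\quad(\ell\in\Lambda).
\]
Let $\fp$ be the maximal ideal of $\cO$ at which the completion is $R$. Since $R^\times$ is open in $(\Q_p^\times)^3$, weak approximation gives identifications
\[
\mathsf q(D_\fp)=(\Q_p^\times)^3/R^\times,\qquad D_\fp=\big(R\cap(\Q_p^\times)^3\big)/R^\times.
\]
Put $I=\iota(\mathsf q(D_\fp))\subset G$.

\begin{lemma}\label{picard}\mbox{}
\begin{enumerate}
\item Every homomorphism $(\Q_p^\times)^3\to\Z/p\Z$ which vanishes on $R^\times$ and on the diagonal factors through $\iota$, and so induces a homomorphism $I\to\Z/p\Z$.
\item There are $g_0,g_1,g_2\in G$ of order $p$ such that the sum $G'=I\oplus\langle g_0\rangle\oplus\langle g_1\rangle\oplus\langle g_2\rangle$ is direct.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\in\mathsf q(D_\fp)$ and $\iota(t)=0$, then $t$ is represented by some $\alpha\in K^\times$ which is a unit of $\cO_{\mathfrak q}$ for all maximal ideals $\mathfrak q\ne\fp$. Lemma~\ref{auxiliary} gives $\alpha\in\Q^\times K^{\times p}$, so the homomorphism vanishes at $t$.

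(2) The middle group in \eqref{eq:pic} has the direct factor $\prod_{\ell\in\Lambda}(\mathbb F_\ell^\times)^{n-1}$, and $\cO_K^\times$ is generated by at most $n$ elements. So $G$ has $p$-rank at least $6(n-1)-n\ge9$. The group $\Q_p^\times/(1+p^4\Z_p)$ is generated by two elements, so $I$ has $p$-rank at most $6$. Choose three independent elements in a complement of $I[p]$ in the $\mathbb F_p$-vector space $G[p]=\{g\in G\mid pg=0\}$.
\end{proof}

For $t\in(\Q_p^\times)^3$, let $\val_i(t)$ be the $p$-adic valuation of $t_i$, and put $\val=(\val_1,\val_2,\val_3)$. Fix a homomorphism $\lambda\colon\Q_p^\times\to\Z/p\Z$ with $\lambda(p)=0$ and $\lambda(1+p)=1$. It vanishes on $1+p^2\Z_p$, and at no element of $1+p\Z_p^\times$. In particular,
\[
\kappa:=\lambda(2-p)\ne\lambda(2).
\]
Define homomorphisms to $\Z/p\Z$ by
\begin{align*}
\chi(t)&=\val_2(t)+\val_3(t)-2\val_1(t),\\
\psi(t)&=\lambda(t_3/t_1)-\kappa\,(\val_2(t)-\val_1(t)),\\
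\psi'(t)&=\lambda(t_2/t_1)-\kappa\,(\val_3(t)-\val_1(t)).
\end{align*}
They vanish on $R^\times$ and on the diagonal. We call $t\in D_\fp$ \emph{marked} if $\chi(t)=1$ and $\psi(t)=\psi'(t)=0$. This notion is invariant under exchanging the last two coordinates.

\begin{lemma}\label{marked}
Let $t\in D_\fp$.
\begin{enumerate}
\item If $\val_i(t)<2$ for some $i$, then the three valuations of $t$ are equal, and $\chi(t)=0$.
\item If $t$ is marked and $\val_1(t)=2$, then $\val(t)=(2,3,2)$ or $\val(t)=(2,2,3)$.
\item If $\val_1(t)=3$, then $\min\{\val_2(t),\val_3(t)\}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (1) and (3) follow from the congruences modulo $p^2$ and $p^4$, respectively. In (2), all valuations are at least $2$, and $t_2+t_3$ has valuation $2$. By symmetry we may assume $\val_3(t)=2$. Then $\chi(t)=1$ gives $\val_2(t)\equiv3\bmod p$, and $\psi(t)=0$ gives $\lambda(t_3/t_1)=\kappa$. If $\val_2(t)\ge4$, then $t_3/t_1\equiv2\bmod p^2$, and so $\kappa=\lambda(2)$, a contradiction. Hence $\val_2(t)=3$.
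\end{proof}

\subsection*{Shortest factorizations which are far apart}

\begin{proposition}\label{infinite}
Let $\cO$ be the order \eqref{eq:order}, let $m$ be a positive multiple of $p^3(p-1)$, and put $N=m+2$. There is $a\in\cB$ whose shortest factorizations have length $N$ and fall into two non-empty families, such that factorizations from different families have no atom in common. In particular, $\cmon(a)\ge N$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a relation in $D_\fp$.}
Consider the elements
\begin{align*}
s&=(p^2,\ p^3,\ (2-p)p^2),& s_*&=(p^3,\ p^{m+4},\ (2-p)p^3),\\
s'&=(p^2,\ (2-p)p^2,\ p^3),& s_*'&=(p^3,\ (2-p)p^3,\ p^{m+4}).
\end{align*}
They lie in $R$, and they are marked because $p\mid m$. As $(2-p)^m\equiv1\bmod p^4$, we have in $D_\fp$
\begin{equation}\label{eq:relation}
(s')^{m+1}s_*=p^{2m+1}ss'\cdot(1,p^m,p^m)=s^{m+1}s_*'.
\end{equation}
This element has valuations $(2N+1,3N,3N)$. Denote the $N$ factors on the left by $r_1,\ldots,r_N$, and those on the right by $r_1',\ldots,r_N'$.

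\smallskip
\noindent\textbf{Step 2: a relation in $\cB$.}
By Lemma~\ref{picard}, we may regard $\chi,\psi,\psi'$ as homomorphisms on $I$. Extend them to $G'$ by setting $\chi(g_1)=1$ and letting all other values at $g_0,g_1,g_2$ be zero. Let $G_1$ be their common kernel in $I\oplus\langle g_1,g_2\rangle$, and put
\[
Q=g_1^{p-1}g_2^{p-1}\in\cF(G).
\]
For every marked $t$, we have $\iota(t)+\sigma(Q)\in G_1$. Define elements of $G$ recursively by $b_1=g_0$ and
\[
c_j=-b_j-\iota(r_j)-\sigma(Q),\qquad b_{j+1}=-c_j-\iota(r_j')-\sigma(Q)\qquad(1\le j\le N).
\]
Then $b_j\in g_0+G_1$ and $c_j\in-g_0+G_1$. In particular, these elements differ from $g_1$ and $g_2$, and all three homomorphisms vanish on them. Since $b_{j+1}-b_j=\iota(r_j)-\iota(r_j')$, equation \eqref{eq:relation} gives $b_{N+1}=b_1$. The elements
\[
u_j=b_jc_jQr_j\qquad\text{and}\qquad u_j'=b_{j+1}c_jQr_j'
\]
of $\cF(G)\times D_\fp$ therefore lie in $\cB$, and
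\begin{equation}\label{eq:a}
a:=u_1\cdots u_N=u_1'\cdots u_N'.
\end{equation}
Let $St$ be a divisor of $a$ in $\cB$, so that $t\in D_\fp$. Applying the three homomorphisms to $\sigma(S)+\iota(t)=0$, we obtain
\begin{equation}\label{eq:divisor}
\psi(t)=\psi'(t)=0,\qquad\chi(t)=-(\text{multiplicity of $g_1$ in $S$}).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the elements $u_j$ and $u_j'$ are atoms.}
We treat $u_j$; the proof for $u_j'$ is the same. Suppose that $u_j$ is a product of two non-units of $\cB$.

Assume first that both factors have non-trivial $\fp$-component. Since $\val_1(r_j)\le3$, Lemma~\ref{marked} shows that one component has valuations $(1,1,1)$, and hence $\chi=0$. By \eqref{eq:divisor}, the other component is marked, and it has $\val_1\le2$. Lemma~\ref{marked} now gives $\val(r_j)\in\{(3,4,3),(3,3,4)\}$, which is false.

Hence one factor is a non-empty zero-sum subsequence of $b_jc_jQ$. Looking at the $g_0$-coordinate, we see that it contains both or neither of $b_j,c_j$. As $Q$ has no non-empty zero-sum subsequence, it contains both. The other factor is then $r_j$ times a subsequence of $Q$. So $\iota(r_j)\in I\cap\langle g_1,g_2\rangle=\{0\}$, contrary to $\chi(r_j)=1$.

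\smallskip
\noindent\textbf{Step 4: the shortest factorizations of $a$.}
An atom of $\cB$ which contains $g_1^p$ or $g_2^p$ is equal to that sequence. Since $p<2p-2$, every atom has at most $2p-2$ terms from $\{g_1,g_2\}$, with equality only if these terms form $Q$. The element $a$ has $N(2p-2)$ such terms. Thus every factorization of $a$ has length at least $N$, and in a factorization of length $N$ each atom contains $g_1$ exactly $p-1$ times. By \eqref{eq:divisor}, the $\fp$-components of these $N$ atoms are all marked.

Marked elements have $\val_1\ge2$, and $\val_1(a)=2N+1$. So one atom has $\val_1=3$, and the other $N-1$ atoms have valuations $(2,3,2)$ or $(2,2,3)$. If $k$ of them have valuations $(2,3,2)$, then the exceptional atom has valuations
\[
(3,\ N+2-k,\ k+3).
\]
By Lemma~\ref{marked}, either $k=0$ or $k=N-1$. This defines the two families, and both are represented in \eqref{eq:a}. Comparing valuations shows that factorizations from different families have no atom in common, so their distance is $N$.

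A monotone chain between the two factorizations in \eqref{eq:a} consists of factorizations of length $N$. One of its steps passes from one family to the other, and therefore $\cmon(a)\ge N$.
\end{proof}

\subsection*{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The finiteness of $\cmon(\cO)$ follows from Proposition~\ref{finite} and Lemma~\ref{transfer}. Let $\cO=\Z+f\cO_K$, and let $\fp$ lie over $p$. If $p\nmid f$, then $\cO_\fp$ is a discrete valuation ring. If $p\mid f$, then $\Z_{(p)}\cO$ is local and has the form \eqref{eq:local}, where $p^e$ is the exact power of $p$ dividing $f$. So the hypothesis is satisfied.

(2) The order \eqref{eq:order} is contained in the given order $\cO_1$. The integer $N$ in Proposition~\ref{infinite} can be arbitrarily large, so $\cmon(\cO)=\infty$ by Lemma~\ref{transfer}.

If $[K:\Q]\le2$, then every order of $K$ has the form $\Z+f\cO_K$. The last assertion follows.
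\end{proof}

\section{Consequences of the main theorem}\label{sec:cons}

In degree at least three, finiteness of the monotone catenary degree passes neither to smaller nor to larger orders.

\begin{corollary}
Let $\cO_0$ be an order in a number field $K$ of degree at least three. There is a chain of orders $\cO_0\supset\cO_1\supset\cO_2\supset\cdots$ such that, for $i\ge1$, the degree $\cmon(\cO_i)$ is finite if and only if $i$ is even.
\end{corollary}

\begin{proof}
An order of index $f$ in $\cO_K$ contains $\Z+f\cO_K$. Apply the two parts of Theorem~\ref{main} alternately.
\end{proof}

The proof of finiteness also applies to ideals and to localizations. For the orders considered here, it gives results of the type studied in \cite{GR,Ha} with no restriction on the number of split maximal ideals or on the number of primes over them.

\begin{corollary}
Let $\cO$ be as in part~\ref{main1} of Theorem~\ref{main}; for instance, let $\cO$ be any quadratic order. Then $\cmon(\mathcal I^*(\cO))<\infty$, and $\cmon(\cO_\fp)<\infty$ for every maximal ideal $\fp$.
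\end{corollary}

\begin{proof}
Concerning $G$ and $\iota$, the proof of Proposition~\ref{finite} uses only the finiteness of $G$ and equation \eqref{eq:p}. It therefore applies when $G$ is replaced by the trivial group. A free direct factor does not affect the monotone catenary degree, so $\cmon(\mathcal I^*(\cO))=\cmon(T)<\infty$. Each $D_\fp$ is a direct factor of $\mathcal I^*(\cO)$, and its elements have the same factorizations in both monoids.
\end{proof}

\end{document}
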